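\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathscr B_{r,t}}
\newcommand{\Baff}{\mathscr B^{\rm aff}_{r,t}}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[The basis theorem for affine walled Brauer algebras]{A short proof of the basis theorem for affine walled Brauer algebras}
\author{Claude}
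\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rui and Su proved that an affine walled Brauer algebra over any commutative ring is free, with the regular monomials as a basis. We give a short proof from the defining relations. The algebra is mapped to matrices over $U(\gl_N)$, and a regular monomial is separated from all others by one entry of its leading term, evaluated at a Jordan matrix. The same computation gives a short proof of the super Schur--Weyl duality for level two walled Brauer algebras.
\end{abstract}

\maketitle

\section{Introduction}

The centralizer of $GL_N$ on a mixed tensor space $V^{\otimes r}\otimes(V^*)^{\otimes t}$ is a quotient of the walled Brauer algebra of Koike \cite{Koi} and Turaev \cite{Tur}. When one more module is tensored in, the Casimir tensor supplies further endomorphisms. Rui and Su \cite{RS}, and independently Sartori \cite{Sa}, encoded them in the affine walled Brauer algebra $\Baff$. The main structural theorem of \cite{RS} says that $\Baff$ is free over an arbitrary commutative ring. Its basis consists of the regular monomials, that is, walled Brauer diagrams with any number of dots at one end of each edge.

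Several proofs are known. Following Nazarov \cite{Na}, Rui and Su map $\Baff$ to larger walled Brauer algebras by means of Jucys--Murphy-like elements, compute the images of the central generators recursively, and analyse leading diagrams. Brundan, Comes, Nash and Reynolds \cite{BCNR} recover the result from a basis theorem for the affine oriented Brauer category. Their proof passes through the cyclotomic quotients, for which they deform a tensor representation where a dot acts as a nilpotent matrix. Brundan, Savage and Webster \cite{BSW} use a categorical comultiplication together with degenerate cyclotomic Hecke algebras. Generic Verma modules are used for related categories in \cite{BCK,RSo}, and rewriting methods are studied in \cite{Al,BaS}.

The purpose of this paper is to give a simpler proof, in the full generality of \cite{RS} (cf.\ Theorem~\ref{main} and Corollary~\ref{main-cor}). We regard the Casimir operators as matrices over $U(\gl_N)$ and pass to leading terms, which are polynomial functions of an $N\times N$ matrix $Z$. An edge with $k$ dots becomes an entry of $Z^k$, and the parameter $\omega_k$ becomes $\tr Z^k$. Given a regular monomial, we let $Z$ have a nilpotent Jordan block of size $k+1$ for each edge with $k$ dots. A single matrix entry is then $\pm1$ for this monomial and $0$ for every other one, while an extra diagonal block makes the traces independent. No auxiliary module, cyclotomic quotient, category or ordering of diagrams is needed. Apart from the usual presentation of the walled Brauer algebra, we quote only the Poincar\'e--Birkhoff--Witt theorem and the algebraic independence of power sums. The same matrix entry formula also proves the super Schur--Weyl duality of \cite{RS} (cf.\ Theorem~\ref{duality}), without the dimension formula which \cite{RS} takes from \cite{BS4}.

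The ingredients have precedents. The Casimir action is standard \cite{AS,RS,Sa,BCNR}, and central elements of an enveloping algebra serve as parameters in \cite{DRV}. The closest earlier arguments are \cite[Remark~1.4]{BCNR}, which observes that the centre of $U(\gl_N)$ detects the algebraic independence of dotted loops, and the proofs of faithfulness in large rank in \cite{BCK,RSo}. Nilpotent matrices and specialization of parameters occur in \cite{BCNR}, and test vectors adapted to a dotted diagram occur in \cite{RS,VW}. Our leading terms are, up to partial transposition, tensor trace polynomials in the sense of \cite{Pr}. The spanning argument is the familiar sliding of dots, a condensed form of \cite[Proposition~4.12]{RS}. What we add is that leading terms in $U(\gl_N)$ itself, evaluated at Jordan matrices, separate diagrams, dots and parameters in one step.

The paper is arranged as follows. Section~2 contains the definitions. In Section~3 we construct the homomorphisms and compute leading terms. The basis theorem is proved in Section~4. Section~5, which is not needed for the basis theorem, treats the duality.

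\section{Walled Brauer algebras and their affine versions}

Throughout, $r$ and $t$ are positive integers, and $R$ is a commutative ring with $1$ in which arbitrary elements $\omega_0,\omega_1,\omega_2,\dots$ have been chosen. Put $J=\{1,\dots,r\}\cup\{\bar1,\dots,\bar t\}$. The group $W=\mathfrak S_r\times\bar{\mathfrak S}_t$ acts on $J$, and has Coxeter generators $s_i=(i,i+1)$ and $\bar s_j=(\bar j,\overline{j+1})$.

Take two rows of vertices, each indexed by $J$. For $a\in J$, let $a^+$ be the top vertex $a$ if $a$ is unbarred, and the bottom vertex $a$ if $a$ is barred. We call the vertices $a^+$ \emph{sources} and the other $r+t$ vertices \emph{targets}. A \emph{walled Brauer diagram} $D$ is a matching of the sources with the targets. We write $a^D$ for the target joined to $a^+$.

The \emph{walled Brauer algebra} $\B(\omega_0)$ is the free $R$-module on these $(r+t)!$ diagrams. The product $D_1D_2$ is formed by stacking $D_1$ on top of $D_2$ and replacing each closed loop by a factor $\omega_0$. An element $w\in W$ is identified with the diagram joining each bottom vertex $a$ to the top vertex $w(a)$. Let $e_i$ be the diagram which joins $i$ to $\bar i$ in both rows and agrees with the identity elsewhere. The $e_i$ commute and are conjugate under $W$. Every diagram has the form
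\begin{equation}\label{normal}
w\,e_1\cdots e_f\,w',\qquad w,w'\in W,\quad 0\le f\le\min\{r,t\}.
\end{equation}
We use the following standard presentation. Here and below, a relation is omitted if it involves a generator which does not exist.

\begin{theorem}[{\cite[Theorem~4.1]{Ni}}]\label{pres}
The $R$-algebra $\B(\omega_0)$ is presented by the generators $e_1,s_i,\bar s_j$, the Coxeter relations of $W$, and
\begin{gather*}
e_1^2=\omega_0e_1,\qquad e_1s_1e_1=e_1=e_1\bar s_1e_1,\qquad [e_1,s_i]=[e_1,\bar s_j]=0\quad(i,j\ge2),\\
e_1s_1\bar s_1e_1(s_1-\bar s_1)=0=(s_1-\bar s_1)e_1s_1\bar s_1e_1.
\end{gather*}
\end{theorem}

\begin{definition}[\cite{RS}]\label{def-aff}
The \emph{affine walled Brauer algebra} $\Baff=\Baff(R)$ is the $R$-algebra with generators $e_1,s_i,\bar s_j,x_1,\bar x_1$, subject to the relations of Theorem~\ref{pres} and the following ones:
\begin{enumerate}
\item[(A1)] $x_1$ commutes with $s_i$ for $i\ge2$ and with all $\bar s_j$, and $\bar x_1$ commutes with $\bar s_j$ for $j\ge2$ and with all $s_i$;
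\item[(A2)] $[e_1,s_1x_1s_1]=[e_1,\bar s_1\bar x_1\bar s_1]=0$;
\item[(A3)] $[x_1,s_1x_1s_1-s_1]=[\bar x_1,\bar s_1\bar x_1\bar s_1-\bar s_1]=[x_1,\bar x_1+e_1]=0$;
\item[(A4)] $e_1(x_1+\bar x_1)=(x_1+\bar x_1)e_1=0$;
\item[(A5)] $e_1x_1^ke_1=\omega_ke_1$ for all $k\ge0$.
\end{enumerate}
\end{definition}

By Theorem~\ref{pres}, each diagram defines an element of $\Baff$, and these elements multiply as diagrams do.

\begin{definition}\label{def-reg}
Put $x_{i+1}=s_ix_is_i-s_i$ and $\bar x_{j+1}=\bar s_j\bar x_j\bar s_j-\bar s_j$. For a diagram $D$ and $\gamma\in(\Z^{\ge0})^J$, the element
$$\bm_{D,\gamma}=x_1^{\gamma_1}\cdots x_r^{\gamma_r}\,D\,\bar x_1^{\gamma_{\bar1}}\cdots\bar x_t^{\gamma_{\bar t}}$$
is called a \emph{regular monomial} of degree $|\gamma|=\sum_a\gamma_a$.
\end{definition}

\begin{remark}\label{compare}
We have listed $25$ of the $26$ relations of \cite[Definition~2.7]{RS}. The other one is $e_1\bar x_1^ke_1=\bar\omega_ke_1$. By (A3)--(A5),
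$$e_1x_1^k\bar x_1=e_1(\bar x_1+e_1)x_1^k-e_1x_1^ke_1=e_1(-x_1^{k+1}+\omega_0x_1^k-\omega_k).$$
Iterating, we write $e_1\bar x_1^k$ as $e_1$ times a polynomial in $x_1$. So the missing relation holds automatically, with $\bar\omega_k$ a universal polynomial in $\omega_0,\dots,\omega_k$. In \cite{RS} the $\bar\omega_k$ start as central generators, and a torsion-freeness hypothesis on $e_1$ is imposed to identify them with these polynomials \cite[Corollary~4.3, Remark~4.4]{RS}. Thus $\Baff(R)$ is the algebra of \cite[Theorem~4.15]{RS}. The algebra of \cite[Theorem~4.13]{RS}, where $\omega_2,\omega_3,\dots$ are central generators, is $\Baff$ over a polynomial ring in these variables. The elements $c^{-1}e^fwd$ in the regular monomials of \cite{RS} are an enumeration of the diagrams $D$.
\end{remark}

\section{Homomorphisms from $\Baff$ to matrices over $U(\gl_N)$}

In this section the ground ring is the polynomial ring $R_0=\Z[\omega_0,\omega_1,\dots]$. Our aim is to construct one homomorphism for each $N\ge1$, and to compute the leading terms of the images of regular monomials.

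Let $\g=\gl_N(\C)$, with matrix units $E_{ij}$. Let $V$ be the natural module, with basis $\{v_i\}$, and let $\{\bar v_i\}$ be the dual basis of $V^*$. Put
$$T=V^{\otimes r}\otimes(V^*)^{\otimes t},\qquad \mathcal A=U(\g)\otimes\End(T).$$
The tensor positions of $T$ are indexed by $J$, and $U(\g)$ is in position $0$.

A \emph{labelling} $\ell$ assigns an index in $\{1,\dots,N\}$ to each of the $2(r+t)$ vertices. The labels in either row specify a basis vector of $T$. The \emph{$\ell$-entry} of an endomorphism of $T$ is its matrix entry with row given by the top labels and column given by the bottom labels. A diagram $D$ acts on $T$ with $\ell$-entry
\begin{equation}\label{D-entry}
\prod_{a\in J}\delta_{\ell(a^+),\,\ell(a^D)}.
\end{equation}
This is an action of $\B(N)$, since summing over the labels of a closed loop gives $N$.

Let $\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}$, and let $\Omega_{ab}\in\mathcal A$ be $\Omega$ placed in positions $a$ and $b$. The following properties are immediate from the definitions.
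\begin{enumerate}
\item[(P1)] $\Omega$ commutes with $g\otimes1+1\otimes g$ for all $g\in\g$.
\item[(P2)] $W$ permutes the tensor positions, and $\Omega_{12}=s_1$, $\Omega_{\bar1\bar2}=\bar s_1$, $\Omega_{1\bar1}=-e_1$.
\item[(P3)] $e_1$ acts in positions $1,\bar1$ as a composite of $\g$-homomorphisms $V\otimes V^*\to\C\to V\otimes V^*$, and $e_1(A\otimes1)e_1=\tr(A)e_1$ for $A\in\End(V)$.
\end{enumerate}
Viewing $\Omega$ in $U(\g)\otimes\End(V)$, define the Gelfand invariants
$$z_k=(\mathrm{id}\otimes\tr)\big((-\Omega)^k\big)\in U(\g),\qquad k\ge0.$$
Then $z_0=N$. Applying $\mathrm{id}\otimes\tr$ to $[g\otimes1+1\otimes g,\Omega^k]=0$ shows that $z_k$ is central.

\begin{proposition}\label{hom}
There is a ring homomorphism $\phi_N:\Baff(R_0)\to\mathcal A$ which is given by \eqref{D-entry} on diagrams and sends
$$x_1\mapsto-\Omega_{01},\qquad \bar x_1\mapsto-\Omega_{0\bar1},\qquad \omega_k\mapsto z_k.$$
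\end{proposition}

\begin{proof}
The $z_k$ are central in $\mathcal A$, so only (A1)--(A5) need checking. Relations (A1) and (A2) hold because $w\Omega_{0a}w^{-1}=\Omega_{0,w(a)}$ for $w\in W$, and operators in disjoint positions commute. By (P1), $[\Omega_{0a},\Omega_{0b}+\Omega_{ab}]=0$ for distinct $a,b\in J$. In view of (P2), the cases $(a,b)=(1,2)$, $(\bar1,\bar2)$ and $(1,\bar1)$ are (A3). Finally, (A4) follows from the first part of (P3), as $\g$ acts on $\C$ by zero, and (A5) follows from the second part.
\end{proof}

Filter $\mathcal A$ by the usual degree in $U(\g)$. By the Poincar\'e--Birkhoff--Witt theorem, the graded algebra associated to $U(\g)$ is the polynomial algebra in the $E_{ij}$. We identify it with the polynomial functions of a complex $N\times N$ matrix $Z$ via $E_{ij}\mapsto-Z_{ji}$. An element $u\in\mathcal A$ of degree at most $d$ then has a \emph{symbol} $\sigma_d(u)$, which is a polynomial function of $Z$ with values in $\End(T)$. The map $\sigma_d$ is linear and vanishes in degrees less than $d$, and $\sigma_{d+d'}(uu')=\sigma_d(u)\sigma_{d'}(u')$ if $u'$ has degree at most $d'$.

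\begin{lemma}\label{symbol}
We have $\sigma_k(z_k)=\tr Z^k$. The element $\phi_N(\bm_{D,\gamma})$ has degree at most $|\gamma|$, and the $\ell$-entry of $\sigma_{|\gamma|}(\phi_N(\bm_{D,\gamma}))$ is
\begin{equation}\label{entry}
(-1)^{\gamma_{\bar1}+\dots+\gamma_{\bar t}}\prod_{a\in J}\big(Z^{\gamma_a}\big)_{\ell(a^+),\,\ell(a^D)}.
\end{equation}
\end{lemma}

\begin{proof}
The symbol of $-\Omega$ is $\sum_{i,j}Z_{ji}E_{ji}=Z$, which gives the first claim. Up to terms of degree $0$, the images of $x_i$ and $\bar x_j$ are $-\Omega_{0i}$ and $-\Omega_{0\bar j}$. So their symbols are the matrix $Z$ in position $i$ and the matrix $-Z^{\mathsf T}$ in position $\bar j$. Multiplying $D$ on the left by $Z^k$ in an unbarred position $a$, or on the right by $(Z^{\mathsf T})^k$ in a barred position $a$, replaces the factor $\delta_{\ell(a^+),\ell(a^D)}$ of \eqref{D-entry} by $(Z^k)_{\ell(a^+),\ell(a^D)}$.
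\end{proof}

\section{The basis of regular monomials}

We return to an arbitrary ring $R$, and prove first that the regular monomials span $\Baff$ and then that they are linearly independent.

Filter $\Baff$ by giving $x_1,\bar x_1$ degree $1$, and the other generators and all scalars degree $0$. Let $G$ be the associated graded algebra. Denote by $y_i$ and $y_{\bar j}$ the classes of $x_i$ and $-\bar x_j$ in degree $1$.

\begin{lemma}\label{graded}
The following hold in $G$, for $a,b\in J$ and $w\in W$.
\begin{enumerate}
\item $wy_aw^{-1}=y_{w(a)}$ and $y_ay_b=y_by_a$.
\item $e_1y_1=e_1y_{\bar1}$, $\,y_1e_1=y_{\bar1}e_1$, and $e_1y_a=y_ae_1$ if $a\ne1,\bar1$.
\item $e_1y_1^ke_1=0$ for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $y_i$ is the conjugate of $y_1$ by $s_{i-1}\cdots s_1$. By (A1), $y_1$ commutes with the stabilizer of $1$ in $W$. The same applies with bars, and this proves the first formula. The others are the leading terms of (A2)--(A5) and their conjugates under $W$.
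\end{proof}

\begin{proposition}\label{span}
The regular monomials span $\Baff$ over $R$.
\end{proposition}

\begin{proof}
By induction on the degree, it is enough to show that their classes span $G$. Think of $y_aD$ and $Dy_a$ as $D$ with a dot at the top and at the bottom vertex $a$, respectively. Then \emph{a dot may be moved from one end of an edge to the other}. For $D=e_1\cdots e_f$ this follows from Lemma~\ref{graded}(2) and its conjugates. The general case follows from \eqref{normal} and Lemma~\ref{graded}(1). Since the $y_a$ commute, the rule remains valid when other dots are present.

Let $P$ be the subalgebra generated by the $y_a$, and put $M=\sum_DPDP$. Moving all dots to the sources, we see that $M$ is spanned by the classes of regular monomials. Now $M$ contains $1$ and is stable under left multiplication by $P$ and $W$. So $M=G$ once we know that $e_1M\subseteq M$. By Lemma~\ref{graded}(2), this reduces to showing that $e_1y_1^kD\in M$ for $k\ge1$ and every diagram $D$.

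If $D$ joins the top vertices $1$ and $\bar1$, then $D=e_1D'$ for some diagram $D'$, and $e_1y_1^kD=0$ by Lemma~\ref{graded}(3). Otherwise the top vertex $1$ is joined to a bottom vertex $i$ or to a top vertex $\bar j\ne\bar1$. Moving the $k$ dots there gives $(e_1D)y_i^k$ or $y_{\bar j}^k(e_1D)$, and both lie in $M$.
\end{proof}

The next lemma provides the matrices at which symbols will be evaluated.

\begin{lemma}\label{jordan}
Fix $(D,\gamma)$ and $\zeta_1,\dots,\zeta_L\in\C$, and put $N=|\gamma|+r+t+L$. There are an $N\times N$ matrix $Z$ and a labelling $\ell$ such that
\begin{enumerate}
\item $\tr Z^k=\zeta_1^k+\dots+\zeta_L^k$ for all $k\ge1$;
\item the expression \eqref{entry} is $\pm1$ for $(D,\gamma)$, and is $0$ for every other pair $(D',\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be block diagonal, with one upper triangular nilpotent Jordan block of size $\gamma_a+1$ for each $a\in J$, followed by $\mathrm{diag}(\zeta_1,\dots,\zeta_L)$. Then (1) is clear. Label $a^+$ by the first index of the block of $a$, and $a^D$ by its last index. For any target $b$ and any $k\ge0$, the entry $(Z^k)_{\ell(a^+),\ell(b)}$ is $1$ if $b=a^D$ and $k=\gamma_a$, and is $0$ otherwise. This gives (2).
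\end{proof}

\begin{example}
Let $r=t=1$ and consider $x_1^2e_1\bar x_1$. The Jordan blocks occupy the indices $\{1,2,3\}$ and $\{4,5\}$. The top vertices $1,\bar1$ are labelled $1,3$, and the bottom ones $5,4$. The expression \eqref{entry} is $\pm(Z^i)_{13}(Z^j)_{45}=\pm\delta_{i2}\delta_{j1}$ for $x_1^ie_1\bar x_1^j$, and $\pm(Z^i)_{15}(Z^j)_{43}=0$ for $x_1^i\bar x_1^j$.
\end{example}

We can now prove the basis theorem, which is \cite[Theorem~4.15]{RS}.

\begin{theorem}\label{main}
For any commutative ring $R$ and any $\omega_0,\omega_1,\ldots\in R$, the regular monomials form an $R$-basis of $\Baff(R)$.
\end{theorem}

\begin{proof}
The presentation shows that $\Baff(R)=R\otimes_{R_0}\Baff(R_0)$. So we may assume that $R=R_0$. By Proposition~\ref{span}, only linear independence remains.

Suppose that $\sum c_{D',\gamma'}\bm_{D',\gamma'}=0$, with coefficients in $R_0$ which are not all zero. Grade $R_0$ by $\deg\omega_k=k$ for $k\ge0$. Among the nonzero terms, choose $(D,\gamma)$ for which $d=\deg c_{D,\gamma}+|\gamma|$ is largest. Let $c(\omega_0,\dots,\omega_d)\ne0$ be the highest homogeneous component of $c_{D,\gamma}$.

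Take $L\ge d$ and $\zeta\in\C^L$, and let $N,Z,\ell$ be as in Lemma~\ref{jordan}. Apply $\sigma_d\circ\phi_N$ to the relation, evaluate at $Z$, and take the $\ell$-entry. By Lemmas~\ref{symbol} and~\ref{jordan}, only the term $(D,\gamma)$ survives, and we obtain
$$c\Big(N,\ \sum_i\zeta_i,\ \sum_i\zeta_i^2,\ \dots,\ \sum_i\zeta_i^d\Big)=0.$$
The first $d$ power sums in $L\ge d$ variables are algebraically independent over $\C$. As $\zeta$ is arbitrary, $c(N,\omega_1,\dots,\omega_d)$ is the zero polynomial. This holds for infinitely many $N$, so $c=0$, a contradiction.
\end{proof}

Applying the theorem to a polynomial ring gives \cite[Theorem~4.13]{RS} (cf.\ Remark~\ref{compare}).

\begin{corollary}\label{main-cor}
Let $R$ be a commutative ring with elements $\omega_0,\omega_1$, and let $\omega_2,\omega_3,\dots$ be indeterminates. Then $\Baff(R[\omega_2,\omega_3,\dots])$ is a free $R$-module of infinite rank. A basis is given by the elements $\bm_{D,\gamma}\prod_{k\ge2}\omega_k^{a_k}$, where the $a_k\in\Z^{\ge0}$ are almost all zero.
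\end{corollary}

\section{Schur--Weyl duality for $\gl_{m|n}$}

In this section the ground ring is $\C$, and $\g=\gl_{m|n}$ with natural module $V=\C^{m|n}$. Our aim is to deduce the duality of \cite{RS} from Proposition~\ref{span} and an odd version of \eqref{entry}.

Put $[i]=0$ for $i\le m$ and $[i]=1$ for $i>m$. Tensor products obey the usual sign rule, and $E_{ij}\bar v_k=-(-1)^{[i]([i]+[j])}\delta_{ik}\bar v_j$. Write $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\gl_m\oplus\gl_n$ and $\g_{-1}$ is spanned by the $E_{ij}$ with $j\le m<i$.

For $p,q\in\C$, let $K$ be the Kac module induced from the even one-dimensional $(\g_0\oplus\g_1)$-module $\C v$ of weight $(p,\dots,p\,|-q,\dots,-q)$. It is free on $v$ over the exterior algebra $\Lambda=\Lambda(\g_{-1})$, and we grade it accordingly. Since $v$ generates $K$, the subspace $v\otimes X$ generates $K\otimes X$ for any $\g$-module $X$. By Kac's typicality criterion \cite{Kac}, $K$ is irreducible if
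\begin{equation}\label{typical}
p-q\notin\Z,\quad\text{or}\quad p-q\le-m,\quad\text{or}\quad p-q\ge n.
\end{equation}

The algebra $\B(m-n)$ acts on $T=V^{\otimes r}\otimes(V^*)^{\otimes t}$ by $\g$-endomorphisms \cite{SM,BS}. Here $W$ acts by signed place permutations, and
$$e_1(v_i\otimes\bar v_j)=(-1)^{[i]}\delta_{ij}\sum_kv_k\otimes\bar v_k.$$
By \eqref{normal}, the entries of a diagram are given by \eqref{D-entry} up to sign. Properties (P1)--(P3) hold for $\Omega=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji}$, with the supertrace in place of the trace. The proof of Proposition~\ref{hom} used nothing else. Hence $\Baff$ acts on $K\otimes T$ by $\g$-endomorphisms, with $x_1=-\Omega_{01}$ and $\bar x_1=-\Omega_{0\bar1}$, when $\omega_k$ is the scalar by which $z_k$ acts on $K$.

\begin{lemma}\label{quadratic}
The elements
\begin{equation}\label{quad}
(x_1+p)(x_1+q-m),\qquad(\bar x_1-q)(\bar x_1-p+n)
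\end{equation}
act as zero on $K\otimes T$. The parameters are given by
\begin{equation}\label{param}
\begin{gathered}
\omega_0=m-n,\qquad \omega_1=nq-mp,\\
\omega_k=(m-p-q)\omega_{k-1}-p(q-m)\omega_{k-2}\quad(k\ge2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For $i\le m<j$, the definition of $\Omega$ gives
\begin{align*}
(\Omega-p)(v\otimes v_i)&=0,&(\Omega-q+m)(v\otimes v_j)&=\textstyle\sum_{k\le m}E_{jk}(v\otimes v_k),\\
(\Omega+q)(v\otimes\bar v_j)&=0,&(\Omega+p-n)(v\otimes\bar v_i)&=-\textstyle\sum_{k>m}E_{ki}(v\otimes\bar v_k).
\end{align*}
As $\Omega$ commutes with $\g$, the operator $(\Omega-p)(\Omega-q+m)$ kills $v\otimes V$, and therefore $K\otimes V$. Likewise $(\Omega+q)(\Omega+p-n)$ kills $K\otimes V^*$. Multiplying the first identity by $(-\Omega)^{k-2}$ and taking the supertrace over $V$ gives the recursion. The initial values come from $z_0=m-n$ and $z_1=-\sum_iE_{ii}$.
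\end{proof}

Call $\bm_{D,\gamma}$ \emph{reduced} if $\gamma_a\le1$ for all $a$. There are $2^hh!$ reduced monomials, where $h=r+t$. As in \cite{BS4,RS}, we separate them by looking at the highest degree in $K$.

\begin{lemma}\label{lower}
If $h\le\min\{m,n\}$, then the reduced monomials are linearly independent as operators on $K\otimes T$.
\end{lemma}

\begin{proof}
The only part of $\Omega$ which raises the degree in $K$ is $\sum_{j\le m<i}E_{ij}\otimes E_{ji}$, and it raises it by one. So a reduced monomial $\bm_{D,\gamma}$ maps $v\otimes T$ into degrees at most $|\gamma|$. Its component of degree $|\gamma|$ is a matrix over $\Lambda$. As in Lemma~\ref{symbol}, the $\ell$-entry of this matrix is the single product
\begin{equation}\label{odd-entry}
\pm\prod_{a\in J}\big(\Xi^{\gamma_a}\big)_{\ell(a^+),\,\ell(a^D)},
\end{equation}
where $\Xi_{ji}=E_{ij}\in\Lambda$ for $j\le m<i$, and the other entries of $\Xi$ are zero.

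In a nontrivial relation, choose a term $\bm_{D,\gamma}$ of largest degree. Fix a bijection $\nu:J\to\{1,\dots,h\}$, and put $\ell(a^+)=\nu(a)$ and $\ell(a^D)=\nu(a)+\gamma_am$. Take the $\ell$-entry of the relation in degree $|\gamma|$, and set $E_{m+i,j}=0$ in $\Lambda$ for all $i\ne j$. For $k\in\{0,1\}$ and a target $b$, the entry $(\Xi^k)_{\ell(a^+),\ell(b)}$ now vanishes unless $\ell(b)=\nu(a)+km$, that is, unless $b=a^D$ and $k=\gamma_a$. So only the chosen term survives. For this term, \eqref{odd-entry} is a product of distinct generators $E_{m+i,i}$ up to sign. It is nonzero, a contradiction.
\end{proof}

\begin{lemma}\label{upper}
If $K$ is irreducible, then $\dim\End_\g(K\otimes T)\le2^hh!$.
\end{lemma}

\begin{proof}
Since $T\otimes T^*\cong\End(V^{\otimes h})$, we have
$$\End_\g(K\otimes T)\cong\Hom_\g\big(K^*\otimes K,\End(V^{\otimes h})\big).$$
Let $v^*\in K^*$ be $1$ on $v$ and $0$ in positive degrees. It is killed by $\g_{-1}$ and spans a $\g_0$-module. As $K^*$ is irreducible, $K^*=U(\g_1)v^*$. Because $\g_1v=0$, the submodule generated by $v^*\otimes v$ contains $K^*\otimes v$, and so is all of $K^*\otimes K$. The vector $v^*\otimes v$ is $\g_0$-invariant. Evaluation on it therefore embeds the above space in $\End_{\g_0}(V^{\otimes h})$.

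As a $\g_0$-module, $V^{\otimes h}$ is the direct sum over $0\le k\le h$ of $\binom hk$ copies of $(\C^m)^{\otimes k}\otimes(\C^n)^{\otimes(h-k)}$. The centre of $\gl_m$ separates the different values of $k$. Classical Schur--Weyl duality now gives
$$\dim\End_{\g_0}(V^{\otimes h})\le\sum_{k=0}^h\binom hk^2k!\,(h-k)!=2^hh!,$$
as required.
\end{proof}

\begin{theorem}\label{duality}
Assume that $r+t\le\min\{m,n\}$ and that \eqref{typical} holds. Let $\Baff$ have the parameters \eqref{param}, and let $I$ be the two-sided ideal generated by the elements \eqref{quad}. Then the action on $K\otimes T$ induces an isomorphism
$$\Baff/I\cong\End_\g(K\otimes T),$$
and the $2^{r+t}(r+t)!$ reduced monomials form a basis of this algebra.
\end{theorem}

\begin{proof}
The action factors through $\Baff/I$ by Lemma~\ref{quadratic}. In the graded algebra associated to $\Baff/I$ we have $y_1^2=y_{\bar1}^2=0$, and hence $y_a^2=0$ for all $a$. So the proof of Proposition~\ref{span} shows that the reduced monomials span $\Baff/I$. By Lemmas~\ref{lower} and~\ref{upper}, their images form a basis of $\End_\g(K\otimes T)$.
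\end{proof}

\begin{remark}
This is \cite[Theorem~5.16]{RS}, with a sign corrected. In the first arXiv version, $x_1,\bar x_1,e_1$ act by $+\Omega$. Since $\Omega_{1\bar1}^2=(n-m)\Omega_{1\bar1}$, the defining relations require $-\Omega$. This changes the signs of the roots in \eqref{quad} and of the first coefficient of the recursion in \eqref{param}. Also, \cite{RS} places $K$ between $V^{\otimes r}$ and $(V^*)^{\otimes t}$ and writes endomorphisms on the right. Neither choice matters, because tensor factors can be permuted and $\Baff$ has an anti-involution fixing its generators.
\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{Al} {\scshape C.~Alleaume}, ``Rewriting in higher dimensional linear categories and application to the affine oriented Brauer category'', \emph{J. Pure Appl. Algebra} \textbf{222} (2018), 636--673.

\bibitem{AS} {\scshape T.~Arakawa and T.~Suzuki}, ``Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra'', \emph{J. Algebra} \textbf{209} (1998), 288--304.

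\bibitem{VW} {\scshape M.~Balagovi\'c et al.}, ``The affine VW supercategory'', arXiv:1801.04178.

\bibitem{BaS} {\scshape S.~Barbier and L.~Schelstraete}, ``Monoidal Gr\"obner systems and categories of affine Brauer type'', arXiv:2609.25159.

\bibitem{BCK} {\scshape J.~Brundan, J.~Comes and J.~R.~Kujawa}, ``A basis theorem for the degenerate affine oriented Brauer--Clifford supercategory'', arXiv:1706.09999.

\bibitem{BCNR} {\scshape J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds}, ``A basis theorem for the affine oriented Brauer category and its cyclotomic quotients'', \emph{Quantum Topol.} \textbf{8} (2017), 75--112; arXiv:1404.6574.

\bibitem{BSW} {\scshape J.~Brundan, A.~Savage and B.~Webster}, ``The degenerate Heisenberg category and its Grothendieck ring'', arXiv:1812.03255.

\bibitem{BS4} {\scshape J.~Brundan and C.~Stroppel}, ``Highest weight categories arising from Khovanov's diagram algebra IV'', \emph{J. Eur. Math. Soc.} \textbf{14} (2012), 373--419.

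\bibitem{BS} {\scshape J.~Brundan and C.~Stroppel}, ``Gradings on walled Brauer algebras and Khovanov's arc algebra'', \emph{Adv. Math.} \textbf{231} (2012), 709--773.

\bibitem{DRV} {\scshape Z.~Daugherty, A.~Ram and R.~Virk}, ``Affine and degenerate affine BMW algebras: Actions on tensor space'', arXiv:1205.1852.

\bibitem{Kac} {\scshape V.~G.~Kac}, ``Representations of classical Lie superalgebras'', Lecture Notes in Math. \textbf{676}, Springer, 1978, 597--626.

\bibitem{Koi} {\scshape K.~Koike}, ``On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters'', \emph{Adv. Math.} \textbf{74} (1989), 57--86.

\bibitem{SM} {\scshape C.~Lee Shader and D.~Moon}, ``Mixed tensor representations and rational representations for the general linear Lie superalgebras'', \emph{Comm. Algebra} \textbf{30} (2002), 839--857.

\bibitem{Na} {\scshape M.~Nazarov}, ``Young's orthogonal form for Brauer's centralizer algebra'', \emph{J. Algebra} \textbf{182} (1996), 664--693.

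\bibitem{Ni} {\scshape P.~Nikitin}, ``The centralizer algebra of the diagonal action of the group $GL_n(\C)$ in a mixed tensor space'', \emph{J. Math. Sci.} \textbf{141} (2007), 1479--1493.

\bibitem{Pr} {\scshape C.~Procesi}, ``Tensor fundamental theorems of invariant theory'', arXiv:2011.10820.

\bibitem{RSo} {\scshape H.~Rui and L.~Song}, ``Affine Brauer category and parabolic category $\mathcal O$ in types $B$, $C$, $D$'', \emph{Math. Z.} \textbf{293} (2019), 503--550.

\bibitem{RS} {\scshape H.~Rui and Y.~Su}, ``Affine walled Brauer algebras'', arXiv:1305.0450v1.

\bibitem{Sa} {\scshape A.~Sartori}, ``The degenerate affine walled Brauer algebra'', arXiv:1305.2347.

\bibitem{Tur} {\scshape V.~Turaev}, ``Operator invariants of tangles and $R$-matrices'', \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{53} (1989), 1073--1107.

\end{thebibliography}
\end{document}
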